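\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcounter{algorithm}
\newenvironment{pseudocode}[1]{\par\medskip\noindent\begin{minipage}{\linewidth}
\refstepcounter{algorithm}\hrule\smallskip
\textbf{Algorithm \thealgorithm. #1}\small}{\hrule\end{minipage}\par\medskip}
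\title{Metric Facility Location Beyond the Square-Root Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Metric uncapacitated facility location has approximation threshold
$\alpha_*\approx1.463$. Hajiaghayi, Mahdian, and Mirrokni recently obtained
factor $\alpha_*-\Omega(m^{-1/2})$ on instances with $m$ facilities, and proved
that the standard linear programming relaxation certifies nothing better.
We improve the exponent in two ways.
First, we give a deterministic polynomial-time algorithm with factor
$\alpha_*-\Omega((m\log m)^{-1/3})$, which is below the integrality gap of the
standard relaxation. It rounds the first Sherali--Adams level with the objective
imposed as a constraint, and we show that this stronger relaxation has gap
$\alpha_*-\widetilde\Theta(m^{-1/3})$.
Second, we give a randomized algorithm with factor
$\alpha_*-\widetilde\Omega(n^{-1/3})$ against the standard relaxation, where $n$
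is the number of clients. This determines the gap of the standard relaxation for
all $m$ and $n$, up to logarithmic factors: it is
$\alpha_*-\widetilde\Theta(m^{-1/2}+n^{-1/3})$.
\end{abstract}

\section{Introduction}

An instance of the uncapacitated facility location problem (UFL) consists of $m$
facilities with opening costs and $n$ clients, all placed in one metric space.
A solution is a nonempty set of facilities. It pays their opening costs and, for
each client, the distance to the closest of them.

Constant factors for UFL go back to Shmoys, Tardos, and Aardal \cite{STA97}. For
more than a decade the best factor was Li's $1.488$ \cite{Li13}, while Guha and
Khuller \cite{GK99} had ruled out, under a complexity assumption, every constant
smaller than the root $\alpha_*=1.463\ldots$ of
\[
 \alpha_*=1+2e^{-\alpha_*}.
\]
OpenAI's analysis \cite{OAI26} of the iterative rounding of Byrka et al.\
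\cite{BGH26} gave $\alpha_*+\eps$. Hajiaghayi, Mahdian, and Mirrokni \cite{HMM26}
then reached $\alpha_*-\Omega(m^{-1/2})$, and showed that the standard LP has
integrality gap $\alpha_*-\Theta(m^{-1/2})$.

With the constant settled, what can still be improved is the term subtracted from
it. Two questions arise. Is $m^{-1/2}$ a limit for efficient algorithms, or only
for the standard LP? And, since the gap instances of \cite{HMM26} have
exponentially many clients, what happens when $n$ is comparable to $m$?

\paragraph{Our contributions.}
Both questions lead to the exponent $1/3$.

\emph{Below the integrality gap.}
One round of lift-and-project increases the subtracted term from $m^{-1/2}$ to
$(m\log m)^{-1/3}$. Up to the logarithm, this is all that the round can give.

\emph{Every number of clients.}
Against the standard LP one can always subtract $\widetilde\Omega(n^{-1/3})$.
Random instances show that, up to logarithms, the better of this term and
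$m^{-1/2}$ is optimal for that LP.

\subsection{Results}

We write $\OPT(I)$ for the optimum of an instance $I$, $\LP(I)$ for the value of
the standard relaxation, and $\LP_1(I)$ for the value of the lifted relaxation of
Definition~\ref{def:lift}. They satisfy $\LP(I)\le\LP_1(I)\le\OPT(I)$. Inputs
are rational, $m,n\ge2$, and $c_0,c_1>0$ are absolute constants. The notation
$\widetilde\Theta,\widetilde\Omega$ hides logarithmic factors.

\begin{theorem}[Below the gap of the standard LP]\label{thm:m}
A deterministic polynomial-time algorithm finds, on every metric instance with at
most $m$ facilities, a solution $S$ with
\[
 \cost(S)\le\Bigl(\alpha_*-\frac{c_0}{(m\log m)^{1/3}}\Bigr)\LP_1(I)
 \le\Bigl(\alpha_*-\frac{c_0}{(m\log m)^{1/3}}\Bigr)\OPT(I).
\]
\end{theorem}

\begin{theorem}[The gap of the lifted relaxation]\label{thm:gap1}
Let $G_1(m)$ be the supremum of $\OPT(I)/\LP_1(I)$ over instances with
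$\LP(I)>0$ and at most $m$ facilities. Then
\[
 \frac{c_0}{(m\log m)^{1/3}}\le\alpha_*-G_1(m)\le\frac{c_1}{m^{1/3}}.
\]
\end{theorem}

\begin{theorem}[A factor in terms of the clients]\label{thm:n}
A randomized polynomial-time algorithm finds, on every metric instance with at
most $n$ clients, a solution $S$ with
\[
 \E[\cost(S)]\le\Bigl(\alpha_*-\frac{c_0}{n^{1/3}\log^{3/2}n}\Bigr)\LP(I).
\]
\end{theorem}

\begin{theorem}[The standard gap for all $m$ and $n$]\label{thm:gap}
Let $G(m,n)$ be the supremum of $\OPT(I)/\LP(I)$ over instances with $\LP(I)>0$,
at most $m$ facilities, and at most $n$ clients. Then
\[
 c_0\Bigl(\frac1{m^{1/2}}+\frac1{n^{1/3}\log^{3/2}n}\Bigr)
 \le\alpha_*-G(m,n)\le
 c_1\Bigl(\frac1{m^{1/2}}+\frac{\log^{1/3}n}{n^{1/3}}\Bigr).
\]
\end{theorem}

Thus the rate $m^{-1/2}$ is correct for the standard LP once
$n\ge m^{3/2}\log m$, whereas for $m=n$ the correct exponent is $1/3$.
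Table~\ref{tab} compares the guarantees.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Algorithm & Factor & Against & Gap of that relaxation is at least\\
\midrule
\cite{HMM26} & $\alpha_*-\Omega(m^{-1/2})$ & $\LP$ & $\alpha_*-O(m^{-1/2})$\\
Theorem~\ref{thm:m} & $\alpha_*-\Omega((m\log m)^{-1/3})$ & $\LP_1$ & $\alpha_*-O(m^{-1/3})$\\
Theorem~\ref{thm:n} & $\alpha_*-\Omega(n^{-1/3}\log^{-3/2}n)$ & $\LP$ & $\alpha_*-O(n^{-1/3}\log^{1/3}n)$\\
\bottomrule
\end{tabular}
\caption{Approximation factors and the corresponding integrality gaps.}\label{tab}
\end{table}

The logarithmic gaps in Theorems~\ref{thm:gap1} and~\ref{thm:gap} remain open.
Our lower bounds apply to these two relaxations only, and we do not determine the
best exponent attainable in polynomial time. We also make no attempt to match the
running times of \cite{HMM26}.

\paragraph{Techniques.}
We use the rounding theorem of \cite{HMM26} as a black box. All of the gain comes
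from the augmentation that follows it. We open additional facilities in two
phases, and the probabilities of the second phase react to the first. A client
missed in the first phase becomes slightly more likely to be served in the
second, at no extra expected opening cost.

For Theorem~\ref{thm:m} the reaction is read from the lifted solution. If some
conditioning makes the opening variables larger than $\eps$ on average, then
independent sampling already gains $\Omega(\eps)$. Otherwise the covariances of
the lifted solution have norm $O(\sqrt{\eps m})$. When facility $h$ is sampled,
we then move the opening variables a little toward their values conditioned on
$h$. This withdraws probability from the clients of $h$ and leaves the other
clients almost unaffected. Nonnegativity allows steps of size
$1/\sqrt{\eps m\log m}$, and the two gains balance at $\eps=(m\log m)^{-1/3}$.

For Theorem~\ref{thm:n}, facilities used by more than $n^{2/3}$ clients have
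total opening value at most $n^{1/3}$, and it suffices to damp the fluctuation in
how many of them are sampled. For the other facilities, an entropy argument shows
that three sampled facilities of a client say enough about its remaining ones.
We react to such triples, and a linear reaction pays for the side effects.

\subsection{Related work}

\paragraph{Facility location.}
Cost scaling followed by augmentation is due to \cite{CG05,MYZ06}. Our starting
point is the random augmentation of \cite{HMM26}, which already gains from large
opening variables and from fixing the number of draws. Our gap instances are
randomly sparsified versions of those in \cite{GK99,HMM26}.

\paragraph{Lift-and-project.}
The hierarchy is that of Sherali and Adams \cite{SA90}. Lifting the objective as
a constraint was used for knapsack \cite{KMN11} and set cover \cite{CFG12}. The
alternative between conditioning and weak correlation, and the entropy argument,
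are in the spirit of \cite{BRS11,RT12}. Pairwise independence is a standard
source of gaps for hierarchies \cite{BGMT12}.

\paragraph{Beating a random solution.}
For constraint satisfaction with $D$ occurrences per variable, Barak et al.\
\cite{BMO15} gain $\Omega(D^{-1/2})$ by reacting to a low-degree polynomial in
randomly fixed variables. Our reaction to triples adapts this idea. The exponent
in Theorem~\ref{thm:n} has an analogue for hypergraph cuts, where a surplus of
order $n^{2/3}$ for $n$ edges was conjectured in \cite{CFKS19} and approached for
large uniformity in \cite{JP25}. We use none of these results.

\paragraph{Organization.}
Section~\ref{sec:prelim} reduces the algorithms to a covering task.
Section~\ref{sec:lift} defines the lifted relaxation.
Sections~\ref{sec:aug1} and~\ref{sec:aug2} give the two new augmentations, and
Section~\ref{sec:combine} derives the algorithmic theorems.
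Appendix~\ref{sec:gaps} constructs the gap instances.

\section{Preliminaries and the structure of the algorithms}\label{sec:prelim}

\paragraph{The relaxation.}
Facility $i$ costs $f_i\ge0$, and $f(S)=\sum_{i\in S}f_i$. A \emph{fractional
solution} is a pair $(x,y)$ with $\sum_ix_{ij}=1$ for each client $j$ and
$0\le x_{ij}\le y_i\le1$. Its costs are $F=\sum_if_iy_i$ and
$C=\sum_{i,j}d(i,j)x_{ij}$, and $\LP$ is the least value of $F+C$. For a set $A$
of facilities put $y(A)=\sum_{i\in A}y_i$ and $x_j(A)=\sum_{i\in A}x_{ij}$.
Logarithms are natural. Let
\[
 \beta=1+2/e,\qquad t_*=\alpha_*-1\in(0.46,0.47),\qquad\text{so that}\quad
 (\beta-1)e^{-t_*}=t_*.
\]
Our proofs use $m$ and $n$ only as upper bounds on the numbers of facilities and
clients. After decreasing $c_0$, we may therefore assume that both exceed any
fixed constant.

\paragraph{Rounding.}
We quote two results. The first builds on \cite{OAI26}.

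\begin{theorem}[{\cite[Theorems 4.1 and 1.2]{HMM26}}]\label{thm:round}
There are deterministic polynomial-time algorithms for the following tasks.
\begin{enumerate}
\item[(a)] Given any rational fractional solution and any nonnegative rational
opening costs, find a solution of cost at most $F+\beta C$.
\item[(b)] Find a solution of cost at most
$(\alpha_*-1/(400000\sqrt m))\LP$.
\end{enumerate}
\end{theorem}

Part~(b) handles $\LP=0$, so we assume $\LP>0$.

\paragraph{Augmentation as a covering task.}
Given a fractional solution and a rational $\sigma\in(0,1)$, apply part~(a) with
opening costs $f_i/\sigma$. Call the result $S_0$, and let $D_j=d(j,S_0)$. Then
\begin{equation}\label{eq:scaled}
 f(S_0)+\sigma\sum_jD_j\le F+\sigma\beta C.
\end{equation}
Let $A_j(r)=\{i:d(i,j)\le r\}$ and $X_j(r)=x_j(A_j(r))$.

\begin{lemma}[Scaling and augmentation]\label{lem:scale}
Let $S_1$ be a random set of facilities such that
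\begin{equation}\label{eq:cover}
 \sum_j\int_0^{D_j}\Pr[S_1\cap A_j(r)=\varnothing]\,dr
 \le\sum_j\int_0^{D_j}\bigl(1-(1-\sigma)X_j(r)\bigr)\,dr.
\end{equation}
Then $\E[\cost(S_0\cup S_1)]\le F+\E[f(S_1)]+(1+\sigma(\beta-1))C$.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:cover} is the expected connection cost of
$S_0\cup S_1$. Since $\sum_j\int_0^\infty(1-X_j(r))\,dr=C$, the right side is at
most $\sigma\sum_jD_j+(1-\sigma)C$. Add the opening costs and use
\eqref{eq:scaled}.
\end{proof}

The next inequality supplies the slack that absorbs our error terms.

\begin{lemma}[Slack below the chord]\label{lem:chord}
Let $2/5\le t\le1/2$ and $0\le X\le\min\{1,\Lambda\}$. Then
$e^{-t\Lambda}\le1-(1-e^{-t})X$. If $\Lambda\le3$, then
\[
 e^{-t\Lambda}+\frac{\mu}{50}\le1-(1-e^{-t})X,
 \qquad\text{where }\mu=\min\{\Lambda,\ \Lambda+1-2X\}.
\]
\end{lemma}
\begin{proof}
The first claim is convexity. For the second, write
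$\mu=(\Lambda-X)+\min\{X,1-X\}$. We have
$e^{-tX}-e^{-t\Lambda}\ge te^{-3t}(\Lambda-X)$. Also, $e^{-tX}$ lies below its
chord on $[0,1]$ by at least $\frac12t^2e^{-t}X(1-X)\ge\frac14t^2e^{-t}\min\{X,1-X\}$.
Both $te^{-3t}$ and $\frac14t^2e^{-t}$ exceed $1/50$.
\end{proof}

\begin{lemma}[Independent augmentation]\label{lem:indep}
From a rational fractional solution one can find, deterministically and in
polynomial time, a solution of cost at most
$(\alpha_*+2/m)(F+C)-\frac1{15}\sum_if_iy_i^2$.
\end{lemma}
\begin{proof}
Take rationals $t\in[t_*,t_*+1/m]$ and $\sigma\in[e^{-t},e^{-t}+1/m]$. Put each
$i$ in $S_1$ independently with probability $1-e^{-ty_i}\le ty_i-y_i^2/15$.
A set $A$ is missed with probability $e^{-ty(A)}$, so Lemma~\ref{lem:chord}
gives \eqref{eq:cover}. Lemma~\ref{lem:scale} now gives the bound in expectation,
with $1/m$ in place of $2/m$. Fix the independent decisions by conditional
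expectations. Evaluating these to polynomially many bits loses at most $(F+C)/m$.
\end{proof}

\section{The lifted relaxation}\label{sec:lift}

Let $\bx_{ij},\by_i$ be formal variables, and let $\cost(\bx,\by)$ be the
objective of the standard LP. Let $\mathcal G$ consist of the affine forms
\[
 \bx_{ij},\qquad \by_i-\bx_{ij},\qquad 1-\by_i,
\]
and let $\mathcal K$ be the set of their nonnegative combinations. It contains
$1$ and every $\by_i$.

\begin{definition}[Lifted solution]\label{def:lift}
A \emph{lifted solution with budget $B$} is a linear functional $\tE$ on
polynomials of degree at most two such that
\begin{enumerate}
\item $\tE[1]=1$, and $\tE[v^2]=\tE[v]$ for each variable $v$;
\item $\tE[u\,(\sum_i\bx_{ij}-1)]=0$ for each client $j$ and affine form $u$;
\item $\tE[gg']\ge0$ and $\tE[g\,(B-\cost(\bx,\by))]\ge0$ for all
$g,g'\in\mathcal G$.
\end{enumerate}
The infimum of the budgets for which a lifted solution exists is $\LP_1$.
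\end{definition}

This is the first Sherali--Adams level of the standard LP with the constraint
$\cost\le B$, where the slacks $\by_i-\bx_{ij}$ also count as $0$--$1$ variables.
For fixed $B$ it is a linear system of polynomial size. Evaluation at an optimal
integral solution shows that $\LP_1\le\OPT$.

If $g\in\mathcal K$ and $\tE[g]>0$, then
\[
 x^g_{ij}=\tE[g\,\bx_{ij}]/\tE[g],\qquad y^g_i=\tE[g\,\by_i]/\tE[g]
\]
is a fractional solution of cost at most $B$. We call it the solution
\emph{conditioned on $g$}. Taking $g=1$ gives the marginals $(x,y)$ and shows
that $\LP\le\LP_1$.

Fix a rational $\eps$ with
$\frac12(m\log m)^{-1/3}\le\eps\le(m\log m)^{-1/3}$. Call $\tE$ \emph{spread} if
\begin{equation}\label{eq:spread}
 \sum_if_i(y_i^g)^2\le\eps B\qquad
 \text{for all $g\in\mathcal G$ with $\tE[g]>0$.}
\end{equation}
Lemma~\ref{lem:indep} will handle solutions that are not spread. For spread
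solutions we bound the covariances. Put
\[
 \mathcal H=\Bigl\{h:f_hy_h\ge\frac B{10m}\Bigr\},\qquad R=\sqrt{10\eps m}\ge1.
\]
For an affine form $u$ and $h\in\mathcal H$, define
\[
 \Delta_h(u)=\frac{\tE[u\,\by_h]}{y_h}-\tE[u],\qquad
 \|\Delta(u)\|^2=\sum_{h\in\mathcal H}y_h\Delta_h(u)^2.
\]
Finally, let $Z_A=\sum_{i\in A}\by_i$.

\begin{lemma}[Covariances of a spread solution]\label{lem:cov}
If $\tE$ is spread, then $\|\Delta(g)\|\le2R\,\tE[g]$ for all $g\in\mathcal K$.
Moreover, for every set $A$ and client $j$,
\begin{equation}\label{eq:ZA}
 \|\Delta(Z_A)\|\le2R\min\{y(A),\ y(A)+1-2x_j(A)\}.
\end{equation}
\end{lemma}
\begin{proof}
For $g\in\mathcal G$ we have
$(\sum_hf_h\tE[g\,\by_h]^2)^{1/2}\le\sqrt{\eps B}\,\tE[g]$. This is
\eqref{eq:spread} if $\tE[g]>0$, and otherwise it follows from
$0\le\tE[g\,\by_h]\le\tE[g]$. The triangle inequality extends the bound to
$\mathcal K$. On $\mathcal H$ we have $1/y_h\le10mf_h/B$, so
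\[
 \sum_{h\in\mathcal H}\frac{\tE[g\,\by_h]^2}{y_h}\le R^2\,\tE[g]^2
 \qquad(g\in\mathcal K).
\]
The case $g=1$ says that $y(\mathcal H)\le R^2$. Hence each of the two terms of
$\Delta(g)$ has norm at most $R\,\tE[g]$, which proves the first claim.

Taking $g=Z_A$ gives the first bound in \eqref{eq:ZA}. For the second, write
\[
 Z_A=\sum_i\bx_{ij}+\sum_{i\in A}(\by_i-\bx_{ij})-\sum_{i\notin A}\bx_{ij}.
\]
The map $\Delta$ is linear and vanishes on the first sum. The other two sums
belong to $\mathcal K$, with expectations $y(A)-x_j(A)$ and $1-x_j(A)$.
\end{proof}

\section{Augmentation~1: reacting to covariances}\label{sec:aug1}

Let $\tE$ be a spread lifted solution with budget $B$, whose marginals $(x,y)$
have costs $F,C$. Fix a rational $t\in[0.46,0.5]$, and put
\[
 \tau=\frac15,\qquad a=\frac{\eps}{26},\qquad \gamma=a\tau,\qquad L=8\log m.
\]
The choice of $\eps$, and the assumption that $m$ is large, give
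\begin{equation}\label{eq:params}
 aR\le\frac1{8\sqrt{\log m}}\le\frac1{100},\qquad La\le1,\qquad
 t-\tau-\gamma\ge\frac14.
\end{equation}
Independent sampling pays about $tF$ for the covering guarantee below. The
theorem saves $\gamma F$, up to the term $\gamma B/10$ and a lower-order error.

\begin{theorem}[Augmentation~1]\label{thm:aug1}
Algorithm~\ref{alg:one} returns a random set $S_1$ with
\[
 \E[f(S_1)]\le\Bigl(t-\gamma+\frac1m\Bigr)F+\frac{\gamma B}{10},\qquad
 \Pr[S_1\cap A=\varnothing]\le1-(1-e^{-t})\,x_j(A)
\]
for every set $A$ of facilities and every client $j$.
\end{theorem}

\subsection{The algorithm}

Facilities with $y_i=0$ are ignored. For a facility $i$ and $h\in\mathcal H$, let
\[
 \Psi_{ih}=\Delta_h(\by_i)-\one[i=h].
\]
For $i\ne h$ this is the change in $y_i$ caused by conditioning on $\by_h$.
Since $\tE[\by_h^2]=y_h$, we have $\Psi_{hh}=-y_h$. By Lemma~\ref{lem:cov},
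\begin{equation}\label{eq:Psi}
 \Psi_{ih}\ge-y_i,\qquad
 \sum_{h\in\mathcal H}y_h\Psi_{ih}^2\le4R^2y_i^2+y_i^3\le5R^2y_i^2.
\end{equation}

\begin{pseudocode}{Augmentation from a spread lifted solution}\label{alg:one}
\begin{enumerate}
\item For every facility $h$, independently set $Y_h=1$ with probability
$\tau y_h$, and $Y_h=0$ otherwise. Put $h$ in $S_1$ if $Y_h=1$.
\item For every facility $i$, compute
\[
 \lambda_i=\bigl(t-\tau-\gamma\one[i\in\mathcal H]\bigr)y_i
   +a\sum_{h\in\mathcal H}(Y_h-\tau y_h)\Psi_{ih}.
\]
\item Add each $i$ to $S_1$ independently with probability
$1-\exp(-\max\{\lambda_i,0\})$.
\end{enumerate}
\end{pseudocode}

\subsection{Analysis}

We use one moment bound twice. If $Y$ is a Bernoulli variable of mean $p$ and
$u\ge-1$, then
\begin{equation}\label{eq:mgf}
 \E\,e^{-u(Y-p)}\le\exp\bigl(p(e^{-u}-1+u)\bigr)\le e^{pu^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:aug1}]
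\emph{The opening cost.}
Since $v\le e^{Lv}$ for $v\ge0$, the probability that $i\in S_1$, given $Y$, is
at most
\begin{equation}\label{eq:openest}
 o_i(Y)=Y_i+\lambda_i+y_i\,e^{-L\lambda_i/y_i}.
\end{equation}
Apply \eqref{eq:mgf} with $u=La\Psi_{ih}/y_i\ge-1$. By \eqref{eq:params} and
\eqref{eq:Psi},
\[
 \E\,e^{-L\lambda_i/y_i}\le\exp\bigl(-L/4+5\tau(LaR)^2\bigr)
 \le\exp(-2\log m+\log m)=1/m.
\]
Therefore $\E\,o_i\le(t-\gamma\one[i\in\mathcal H]+1/m)y_i$. The facilities
outside $\mathcal H$ contribute at most $B/10$ to $F$, and the first claim
follows.

\emph{The probability of missing a set.}
Write $\Lambda=y(A)$ and $X=x_j(A)$, and let $U_A$ indicate that $Y_h=0$ for all
$h\in A$. Thus $\E\,U_A\le e^{-\tau\Lambda}$. Given $Y$, the set $A$ is missed
with probability at most
\begin{equation}\label{eq:missest}
 p_A(Y)=\begin{cases}U_A,&\Lambda>3,\\
 U_A\exp(-\sum_{i\in A}\lambda_i),&\Lambda\le3.\end{cases}
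\end{equation}
If $\Lambda>3$, then $\E\,p_A\le e^{-3/5}\le e^{-t}$, which suffices.

Suppose $\Lambda\le3$. Abbreviate $\Delta_h=\Delta_h(Z_A)$, so that
$\Delta_h\ge-3$ and
\[
 \sum_{i\in A}\Psi_{ih}=\Delta_h-\one[h\in A].
\]
When $U_A=1$, each $h\in A\cap\mathcal H$ contributes
$\gamma y_h(1-\Delta_h)$ to the random part of $\sum_{i\in A}\lambda_i$. The term
$\gamma y_h$ restores exactly what was removed from the deterministic part.
Hence, when $U_A=1$,
\[
 \sum_{i\in A}\lambda_i=(t-\tau)\Lambda
 -\gamma\sum_{h\in A\cap\mathcal H}y_h\Delta_h
 +a\sum_{h\in\mathcal H\setminus A}(Y_h-\tau y_h)\Delta_h.
\]
The last sum is independent of $U_A$. Cauchy--Schwarz and \eqref{eq:mgf} give
\[
 \E\,p_A\le\exp\bigl(-t\Lambda+a\tau\sqrt\Lambda\,\|\Delta\|
                     +\tau a^2\|\Delta\|^2\bigr).
\]
By \eqref{eq:ZA}, $\|\Delta\|\le2R\mu$, where $\mu\le3$ is the quantity in
Lemma~\ref{lem:chord}. The two error terms in the exponent therefore sum to at
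most
\[
 \tau(2\sqrt3+12aR)\,aR\mu\le aR\mu\le\mu/100.
\]
It follows that $\E\,p_A\le e^{-t\Lambda}+\mu/50$, and Lemma~\ref{lem:chord}
finishes the proof.
\end{proof}

\subsection{Derandomization}\label{sec:derand}

Fix $S_0$. Given $Y$, the expected value of $\cost(S_0\cup S_1)$ is at most
\[
 \Phi(Y)=f(S_0)+\sum_if_i\,o_i(Y)+\sum_j\int_0^{D_j}p_{A_j(r)}(Y)\,dr.
\]
The preceding proof bounds the expectations of \eqref{eq:openest} and
\eqref{eq:missest} themselves. So the bound obtained from Theorem~\ref{thm:aug1}
and Lemma~\ref{lem:scale} is also a bound on $\E\,\Phi$.

Each integral is a sum of at most $m+1$ terms. Every term of $\Phi$ is either
affine in $Y$ or a product of functions of single coordinates, so its conditional
expectation after fixing some coordinates has a closed form. Since
$-y_i\le\Psi_{ih}\le y_i/y_h$, we always have
$-(Y_h-\tau y_h)\Psi_{ih}\le y_i$. Thus all exponents are bounded above by a
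polynomial in $m$, and the conditional expectations can be evaluated to
polynomially many bits in polynomial time.

Fix the $Y_h$ one by one, each time choosing the smaller conditional expectation
of $\Phi$. Then fix the independent decisions of step~3 in the same way, using
the true cost. With sufficient precision, the final set costs at most
$\E\,\Phi+B/m$.

\section{Augmentation~2: reacting to triples}\label{sec:aug2}

This section needs only an ordinary fractional solution. Split each facility into
at most $n+1$ co-located copies, cutting $y_i$ at the values $x_{ij}$, and discard
copies of value zero. The costs $F,C$ are unchanged, and opening a copy opens its
original at no greater cost. Each client $j$ now has a set $N_j$ with $y(N_j)=1$
such that $x_{ij}=y_i$ on $N_j$ and $x_{ij}=0$ elsewhere.

\begin{theorem}[Augmentation~2]\label{thm:aug2}
There is a rational $\gamma=\Theta(n^{-1/3}\log^{-3/2}n)$, depending only on $n$,
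with the following property. For every $S_0$ and every rational
$t\in[2/5,1/2]$ there is a random set $S_1$ with $\E[f(S_1)]\le tF$ that
satisfies \eqref{eq:cover} for all $\sigma\ge e^{-t}-\gamma$. It can be sampled
in polynomial time to within total variation distance $n^{-2}$.
\end{theorem}

\subsection{The two phases}

Put $\tau=t/2\in[1/5,1/4]$ and $\theta=1/100$.

\begin{pseudocode}{Augmentation with a reaction $\xi$}\label{alg:two}
\begin{enumerate}
\item Independently at each facility $i$, place a Poisson number of points with
mean $2\tau y_i$. Let $\Pi$ be the set of points. Give each $h\in\Pi$ an
independent uniform sign $\chi_h$. Put in $S_1$ every facility that carries a
negative point.
\item Compute random numbers $\xi_i$, depending on step~1, with $\E\,\xi_i=0$ and
$|\xi_i|\le\theta$.
\item Add each $i$ to $S_1$ independently with probability
$1-\exp(-\tau y_i(1+\xi_i))$.
\end{enumerate}
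\end{pseudocode}

Clearly $\E[f(S_1)]\le tF$. Let $U_A$ indicate that $A$ carries no negative
point, and let $\xi(A)=\sum_{i\in A}y_i\xi_i$. Define
\[
 \Gamma_j(\xi)=\E\bigl[U_{N_j}\xi(N_j)-\xi(N_j)^2\bigr].
\]

\begin{lemma}[The gain of one client]\label{lem:gain}
For $A\subseteq N_j$ with $y(A)=X$,
\[
 \Pr[S_1\cap A=\varnothing]\le1-\bigl(1-e^{-t}+\tau e^{-\tau}\Gamma_j(\xi)\bigr)X.
\]
\end{lemma}
\begin{proof}
Since $\E\,U_A=e^{-\tau X}$, the probability equals $e^{-tX}+\E H_A$, where
\[
 H_A=U_A\,e^{-\tau X}\bigl(e^{-\tau\xi(A)}-1\bigr),\qquad
 |e^{-\tau\xi(A)}-1|\le2\tau\theta X.
\]
In particular $|H_A|\le\theta X$. When $A$ is replaced by $N_j$, the three
factors of $H_A$ change, in $L^1$, by at most $\tau(1-X)$, $\tau(1-X)$, and
$2\tau\theta(1-X)$. Hence
$\E|H_A-H_{N_j}|\le(4\tau^2+2\tau)\theta(1-X)\le\theta(1-X)$, and
\[
 \E H_A-X\,\E H_{N_j}=(1-X)\E H_A+X\,\E[H_A-H_{N_j}]\le2\theta X(1-X).
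\]
Lemma~\ref{lem:chord} with $\Lambda=X$ absorbs this error. Finally,
$e^{-u}-1\le-u+u^2$ for $|u|\le1$ gives
$\E H_{N_j}\le-\tau e^{-\tau}\Gamma_j(\xi)$.
\end{proof}

Fix a probability vector $w$ on the clients, and put
$\Gamma(\xi)=\sum_jw_j\Gamma_j(\xi)$. Our goal is a reaction with
$\Gamma(\xi)=\Omega(n^{-1/3}\log^{-3/2}n)$.

\subsection{The reaction}

Functions on facilities carry the inner product
$\ip uv=\sum_iy_iu(i)v(i)$. A symmetric matrix $K$ acts by
$(Ku)(i)=\sum_hK_{ih}y_hu(h)$, and $u\otimes u$ is the matrix with entries
$u(i)u(h)$. Products, inverses, and the semidefinite order refer to this action,
and $I$ is the identity operator. A point of $\Pi$ used as an index stands for
its facility. Write $\one_j$ for the indicator of $N_j$ and $\Pi_j$ for the set
of points in $N_j$.

In this section $\eps=1/\lceil n^{1/3}\rceil$. Let $\mathcal P$ be the set of
\emph{popular} facilities, those lying in more than $\eps^{-2}$ of the sets
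$N_j$. Since $\sum_jy(N_j)\le n$, we have $y(\mathcal P)\le n\eps^2\le1/\eps$.
Put
\[
 \eta=\sum_jw_j\,y(N_j\cap\mathcal P).
\]
From the unsigned set $\Pi$ we construct a matrix $K$ and functions $v_Q$, indexed
by three-point subsets $Q\subseteq\Pi$, such that
\begin{equation}\label{eq:K}
 \sum_Qv_Q\otimes v_Q\preceq K\preceq I,\qquad K_{ii}\le1\quad\text{for all }i.
\end{equation}

\paragraph{The case $\eta>1/100$.}
Take $K=\eps\,\one_{\mathcal P}\otimes\one_{\mathcal P}$ and all $v_Q=0$. Its
operator norm is $\eps y(\mathcal P)\le1$, so \eqref{eq:K} holds.

\paragraph{The case $\eta\le1/100$.}
For each triple $Q$, define
\[
 W_Q=\sum_{j:\,Q\subseteq\Pi_j}w_j2^{-|\Pi_j|},\qquad
 \phi_Q=\frac1{W_Q}\sum_{j:\,Q\subseteq\Pi_j}w_j2^{-|\Pi_j|}\one_j.
\]
Triples with $W_Q=0$ are omitted. Let $g_Q$ be the indicator of the facilities
$i$ such that
\begin{equation}\label{eq:g}
 i\notin\mathcal P,\qquad \phi_Q(i)\ge\eps,\qquad
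 i\in N_j\text{ for some $j$ with }\Pi_j=Q.
\end{equation}
Set
\[
 V=\eps^2\sum_Qg_Q\otimes g_Q,\qquad K=V(I+V)^{-1},\qquad v_Q=\eps(I-K)g_Q.
\]
By the first and last conditions in \eqref{eq:g}, a facility lies in the support
of at most $\eps^{-2}$ functions $g_Q$. Thus $V_{ii}\le1$, and $K\preceq V$ gives
$K_{ii}\le1$. Also $\sum_Qv_Q\otimes v_Q=V(I+V)^{-2}\preceq K\preceq I$. This
proves \eqref{eq:K}.

\paragraph{The polynomial.}
In both cases let $K'$ be an independent copy of $K$, built from a second point
set that opens no facilities. With $\chi_Q=\prod_{h\in Q}\chi_h$ and a parameter
$0<a\le1/100$, define
\[
 \zeta_i=a\sum_{h\in\Pi}\chi_hK'_{ih}+\frac a4\sum_Q\chi_Q\,v_Q(i).
\]
The reaction $\xi$ will be a truncation of $\zeta$.

\subsection{Analysis}

\begin{lemma}[Three points predict a fourth]\label{lem:entropy}
If $\eta\le1/100$, then
$\E\sum_QW_Q\ip{\phi_Q}{g_Q}\ge e^{-\tau}\tau^3/600$.
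\end{lemma}
\begin{proof}
Weight each $(j,\Pi,Q)$ with $Q\subseteq\Pi_j$ by $w_j2^{-|\Pi_j|}$ times the
probability of $\Pi$. The number $|\Pi_j|$ is Poisson with mean $2\tau$, so the
total weight on outcomes with client $j$ and $|\Pi_j|=\ell$ is
\[
 w_j\,e^{-2\tau}\frac{(2\tau)^\ell}{\ell!}\,2^{-\ell}\binom\ell3
 =w_j\,\frac{e^{-\tau}\tau^3}{6}\cdot e^{-\tau}\frac{\tau^{\ell-3}}{(\ell-3)!}.
\]
Divide by $e^{-\tau}\tau^3/6$ to obtain a probability distribution. Under it,
$j$ has law $w$, and $|\Pi_j|-3$ is Poisson with mean $\tau$. Given $j$, the
facilities $i_1,i_2,i_3$ of the points of $Q$, in random order, are independent
samples from the distribution $y$ on $N_j$. Let $i_4$ be a further independent
sample from this distribution. Then
\[
 \Pr[i_4=i\mid\Pi,Q]=y_i\phi_Q(i),
\]
and the expectation in the lemma equals
$\frac16e^{-\tau}\tau^3\Pr[g_Q(i_4)=1]$.

Let $\mathsf H$ denote entropy. We have $\mathsf H(i_4\mid j)=\E\log(1/y_{i_4})$,
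and hence
\begin{align*}
 \E\log\frac1{\phi_Q(i_4)}
 &=\mathsf H(i_4\mid\Pi,Q)-\mathsf H(i_4\mid j)
 \le\mathsf H(i_4\mid i_1,i_2,i_3)-\mathsf H(i_4\mid j)\\
 &\le\tfrac14\mathsf H(i_1,i_2,i_3,i_4)-\mathsf H(i_4\mid j)
 \le\tfrac14\mathsf H(j)\le\tfrac14\log n.
\end{align*}
The second inequality uses the chain rule and exchangeability. Since
$\phi_Q\le1$ and $\log(1/\eps)\ge\frac13\log n$, Markov's inequality gives
$\Pr[\phi_Q(i_4)<\eps]\le3/4$. Furthermore $\Pr[i_4\in\mathcal P]=\eta$ and
$\Pr[\Pi_j=Q]=e^{-\tau}$. So all conditions in \eqref{eq:g} hold for $i_4$ with
probability at least $e^{-1/4}-3/4-1/100>1/100$.
\end{proof}

\begin{lemma}[The gain before truncation]\label{lem:poly}
In both cases $\Gamma(\zeta)=\Omega(a\eps)$, with an absolute constant.
\end{lemma}
\begin{proof}
Put $\kappa=\sum_jw_j\E\ip{\one_j}{K\one_j}$. Distinct monomials in the signs are
orthogonal. By \eqref{eq:K} and $K^2\preceq K$,
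\[
 \E[\zeta(N_j)^2]
 =2\tau a^2\,\E\ip{K\one_j}{K\one_j}
  +\frac{a^2}{16}\,\E\sum_Q\ip{\one_j}{v_Q}^2
 \le a^2\,\E\ip{\one_j}{K\one_j}.
\]
Next, $U_{N_j}=\prod_{h\in\Pi_j}(1+\chi_h)/2$. Given $\Pi$, its correlation with
a monomial is $2^{-|\Pi_j|}$ if the monomial uses only points of $\Pi_j$, and is
zero otherwise. Because $K'$ is independent of $\Pi$ and
$\E[|\Pi_j|2^{-|\Pi_j|}]=\tau e^{-\tau}$, the linear part of $\zeta$ contributes
$a\tau e^{-\tau}\kappa$ to $\sum_jw_j\E[U_{N_j}\zeta(N_j)]$. As
$\tau e^{-\tau}-a\ge1/8$, we obtain
\begin{equation}\label{eq:Gamma}
 \Gamma(\zeta)\ge\frac a8\,\kappa+\frac a4\,\E\sum_QW_Q\ip{\phi_Q}{v_Q}.
\end{equation}
If $\eta>1/100$, the last sum is absent, and $\kappa\ge\eps\eta^2$ by Jensen's
inequality. This proves the lemma in that case.

Suppose $\eta\le1/100$. Cauchy--Schwarz for the form $K$, followed by
$K\preceq I$ and $\eps g_Q\le\phi_Q$, gives
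\begin{align*}
 \ip{\phi_Q}{v_Q}
 &=\eps\ip{\phi_Q}{g_Q}-\eps\ip{\phi_Q}{Kg_Q}\\
 &\ge\eps\ip{\phi_Q}{g_Q}-\frac{\eps^2}2\ip{g_Q}{g_Q}
      -\frac12\ip{\phi_Q}{K\phi_Q}
 \ge\frac\eps2\ip{\phi_Q}{g_Q}-\frac12\ip{\phi_Q}{K\phi_Q}.
\end{align*}
The function $\phi_Q$ is an average of the functions $\one_j$. By convexity,
\[
 \E\sum_QW_Q\ip{\phi_Q}{K\phi_Q}
 \le\E\sum_jw_j2^{-|\Pi_j|}\binom{|\Pi_j|}3\ip{\one_j}{K\one_j}\le\kappa.
\]
The terms involving $\kappa$ in \eqref{eq:Gamma} thus cancel, leaving
$\Gamma(\zeta)\ge\frac{a\eps}8\E\sum_QW_Q\ip{\phi_Q}{g_Q}$.
Apply Lemma~\ref{lem:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug2}]
\emph{Truncation.}
Let $q=\lceil4\log n\rceil$. By \eqref{eq:K}, $|K'_{ih}|\le1$ and
$\sum_hy_h(K'_{ih})^2\le K'_{ii}\le1$. Consequently, given $K'$,
\[
 \E\exp\Bigl(\pm\sum_{h\in\Pi}\chi_hK'_{ih}\Bigr)
 =\exp\Bigl(2\tau\sum_hy_h(\cosh K'_{ih}-1)\Bigr)\le e^{1/2},
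\]
so this linear sum has $L^q$ norm $O(q)$. Also $\sum_Qv_Q(i)^2\le K_{ii}\le1$.
Bonami's inequality \cite[Theorem~9.21]{OD14} states that a polynomial $p$ of
degree three in uniform signs satisfies $\|p\|_q\le(q-1)^{3/2}\|p\|_2$. Applying
it given $\Pi$, we conclude that $\|\zeta_i\|_q=O(aq^{3/2})$. Choose a rational
$a=\Theta(\log^{-3/2}n)$ small enough that $\|\zeta_i\|_q\le\theta/e$, and set
\[
 \xi_i=\zeta_i\,\one[|\zeta_i|\le\theta].
\]
Reversing all signs negates $\xi_i$, so $\E\,\xi_i=0$. Moreover,
$\E(\zeta_i-\xi_i)^2\le\theta^{2-q}\E|\zeta_i|^q\le n^{-4}$. Since $y(N_j)=1$,
Minkowski's inequality gives $\|\zeta(N_j)-\xi(N_j)\|_2\le n^{-2}$. Therefore
$\Gamma(\xi)\ge\Gamma(\zeta)-2n^{-2}$. By Lemma~\ref{lem:poly},
$\tau e^{-\tau}\Gamma(\xi)\ge\gamma$ for some
$\gamma=\Theta(n^{-1/3}\log^{-3/2}n)$ that depends only on $n$.

\emph{The weights.}
Take $w_j$ proportional to $\int_0^{D_j}X_j(r)\,dr$; if all these integrals
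vanish, \eqref{eq:cover} is trivial. Apply Lemma~\ref{lem:gain} to
$A_j(r)\cap N_j$, whose $y$-value is $X_j(r)$. Integrating over $r$ and summing
over $j$ gives \eqref{eq:cover} for every $\sigma\ge e^{-t}-\gamma$.

\emph{Running time.}
At most $n$ triples have $g_Q\ne0$, and $K$ is obtained by inverting a rational
matrix of polynomial size. The Poisson counts and the decisions of step~3 can be
sampled to the stated accuracy with polynomially many random bits.
\end{proof}

\section{Combining the components}\label{sec:combine}

\begin{pseudocode}{Rounding the lifted relaxation}
\begin{enumerate}
\item By binary search in $[\LP,\frac32\LP]$, find a rational lifted solution
with budget $B\le(1+1/m)\LP_1$.
\item If some $g\in\mathcal G$ violates \eqref{eq:spread}, apply
Lemma~\ref{lem:indep} to $(x^g,y^g)$ and return the result.
\item Otherwise let $\gamma=\eps/130$, with $\eps$ as in Section~\ref{sec:lift}.
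Choose rationals $t\in[t_*+\gamma/2,\ t_*+\gamma/2+1/m]$ and
$\sigma\in[e^{-t},e^{-t}+1/m]$. Compute $S_0$ from the marginals $(x,y)$ as in
\eqref{eq:scaled}. Compute $S_1$ by the derandomized Algorithm~\ref{alg:one}, and
return $S_0\cup S_1$.
\end{enumerate}
\end{pseudocode}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
The search interval contains $\LP_1$, by Theorem~\ref{thm:round}(b), and every
step takes polynomial time. A solution returned in step~2 costs at most
$(\alpha_*+2/m-\eps/15)B$.

In step~3, Theorem~\ref{thm:aug1} gives \eqref{eq:cover}. By
Lemma~\ref{lem:scale} and Section~\ref{sec:derand}, the cost is at most
\[
 \Bigl(1+t-\gamma+\frac1m\Bigr)F+\bigl(1+\sigma(\beta-1)\bigr)C
 +\frac{\gamma B}{10}+\frac Bm.
\]
The coefficient of $F$ is at most $\alpha_*-\gamma/2+2/m$. The coefficient of $C$
is at most $1+t_*e^{-\gamma/2}+1/m$. For large $m$, both are at most
$\alpha_*-\gamma/5$. Since $F+C\le B$, the cost is at most
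$(\alpha_*-\eps/1300+1/m)B$. In either case, $B\le(1+1/m)\LP_1$ and
$1/m=o(\eps)$ give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Let $(x,y)$ be an optimal fractional solution, and take $\gamma$ from
Theorem~\ref{thm:aug2}. Choose rationals
\[
 t\in[t_*-\gamma/2,\ t_*-\gamma/4],\qquad
 \sigma\in[e^{-t_*}-\gamma/2,\ e^{-t_*}-\gamma/4].
\]
Then $\sigma\ge e^{-t}-\gamma$. Compute $S_0$ as in \eqref{eq:scaled} and $S_1$
by Theorem~\ref{thm:aug2}. By Lemma~\ref{lem:scale}, the expected cost is at most
\[
 (1+t)F+\bigl(1+\sigma(\beta-1)\bigr)C\le(\alpha_*-\gamma/6)\LP.
\]
Return the cheaper of $S_0\cup S_1$ and the solution of
Theorem~\ref{thm:round}(b). The output never costs more than $\alpha_*\LP$, so
inexact sampling adds only $O(n^{-2})\LP$ to its expectation.
\end{proof}

Theorem~\ref{thm:m} gives the left inequality of Theorem~\ref{thm:gap1}.
Theorems~\ref{thm:n} and~\ref{thm:round}(b) together give the left inequality of
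Theorem~\ref{thm:gap}, after decreasing $c_0$. The right inequalities are proved
in Appendix~\ref{sec:gaps}.

\begin{thebibliography}{99}\small
\bibitem{BMO15} B.~Barak, A.~Moitra, R.~O'Donnell, P.~Raghavendra, O.~Regev,
D.~Steurer, L.~Trevisan, A.~Vijayaraghavan, D.~Witmer, and J.~Wright. Beating the
random assignment on constraint satisfaction problems of bounded degree.
\emph{APPROX}, 2015.
\bibitem{BRS11} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite
programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem{BGMT12} S.~Benabbas, K.~Georgiou, A.~Magen, and M.~Tulsiani. SDP gaps
from pairwise independence. \emph{Theory of Computing} 8, 2012.
\bibitem{BGH26} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang.
$k$-clustering via iterative randomized rounding. arXiv:2604.06046, 2026.
\bibitem{CG05} M.~Charikar and S.~Guha. Improved combinatorial algorithms for
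facility location problems. \emph{SIAM J. Comput.} 34, 2005.
\bibitem{CFG12} E.~Chlamt\'a\v c, Z.~Friggstad, and K.~Georgiou. Understanding
set cover: sub-exponential time approximations and lift-and-project methods.
arXiv:1204.5489, 2012.
\bibitem{CFKS19} D.~Conlon, J.~Fox, M.~Kwan, and B.~Sudakov. Hypergraph cuts
above the average. \emph{Israel J. Math.} 233, 2019.
\bibitem{GK99} S.~Guha and S.~Khuller. Greedy strikes back: improved facility
location algorithms. \emph{J. Algorithms} 31, 1999.
\bibitem{HMM26} M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni. Metric facility
location at the approximation threshold. arXiv:2611.35229, 2026.
\bibitem{JP25} O.~Janzer and J.~Portier. Nearly tight bounds for MaxCut in
hypergraphs. arXiv:2511.08501, 2025.
\bibitem{KMN11} A.~Karlin, C.~Mathieu, and C.~T.~Nguyen. Integrality gaps of
linear and semi-definite programming relaxations for knapsack. \emph{IPCO}, 2011.
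\bibitem{Li13} S.~Li. A 1.488 approximation algorithm for the uncapacitated
facility location problem. \emph{Inform. Comput.} 222, 2013.
\bibitem{MYZ06} M.~Mahdian, Y.~Ye, and J.~Zhang. Approximation algorithms for
metric facility location problems. \emph{SIAM J. Comput.} 36, 2006.
\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.
\bibitem{OAI26} OpenAI. The approximation threshold for metric $k$-median.
Preprint, github.com/openai/math, 2026.
\bibitem{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global
cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem{SA90} H.~Sherali and W.~Adams. A hierarchy of relaxations between the
continuous and convex hull representations for zero-one programming problems.
\emph{SIAM J. Discrete Math.} 3, 1990.
\bibitem{STA97} D.~Shmoys, \'E.~Tardos, and K.~Aardal. Approximation algorithms
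for facility location problems. \emph{STOC}, 1997.
\end{thebibliography}

\appendix
\section{The integrality-gap instances}\label{sec:gaps}

Both gaps are at least one, so after increasing $c_1$ we may assume that the
parameter $k$ below is larger than any fixed constant.

\subsection{The random family}

Fix integers $k$, $M\ge k^2$, and $n$, and a rational $t\in[t_*,t_*+1/k]$. There
are $M$ facilities $1,\ldots,M$ of cost $f=tnk/M$, and a facility $0$ of cost
zero. Each client $j$ independently picks a uniform $k$-subset
$N_j\subseteq\{1,\ldots,M\}$. It is at distance one from $N_j$ and at distance
three from every other facility, including $0$. Any two facilities, and any two
clients, are at distance two. This is a metric, because two consecutive unit
edges always join points at distance at most two. Setting $y_i=1/k$ for $i\ge1$
shows that $\LP\le(1+t)n\le(\alpha_*+1/k)n$.

\begin{lemma}[The integral optimum]\label{lem:opt}
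With probability at least $3/4$,
\[
 \OPT\ge\Bigl(\alpha_*^2-O\Bigl(\frac1k+\sqrt{\frac{M\log M}{kn}}\Bigr)\Bigr)n.
\]
\end{lemma}
\begin{proof}
Consider a solution with $s$ facilities other than $0$, and put $z=sk/M$. Its
cost is $(1+tz+2\nu)n$, where $\nu$ is the fraction of the sets $N_j$ that it
misses. If $z>3$, this exceeds $(1+3t_*)n>\alpha_*^2n$. If $z\le3$, then
$M\ge k^2$ gives
\[
 \E\,\nu=\prod_{r=0}^{k-1}\Bigl(1-\frac s{M-r}\Bigr)
 \ge\Bigl(1-\frac z{k-1}\Bigr)^k\ge e^{-z}-O(1/k).
\]
There are at most $(M+1)^{3M/k}$ sets with $z\le3$. By Hoeffding's inequality and
a union bound, with probability at least $3/4$ all of them satisfy
$\nu\ge\E\,\nu-\sqrt{2M\log(M+1)/(kn)}$. Finally, $1+t_*z+2e^{-z}$ has its
minimum $\alpha_*^2$ at $z=\alpha_*$.
\end{proof}

\begin{proof}[Proof of the right inequality in Theorem~\ref{thm:gap}]
Take $k=\lfloor\min\{\sqrt{m-1},(n/\log n)^{1/3}\}\rfloor$ and $M=k^2$. Then
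$k^3\log k\le n$, so the error in Lemma~\ref{lem:opt} is $O(1/k)$. Some outcome
therefore has $\OPT/\LP\ge\alpha_*-O(1/k)$.
\end{proof}

\subsection{A lifted solution}

\begin{proof}[Proof of the right inequality in Theorem~\ref{thm:gap1}]
Take $k=\lfloor(m-1)^{1/3}\rfloor$, $M=k^3$, and $n=k^5$. The error in
Lemma~\ref{lem:opt} is again $O(1/k)$. Two sets $N_j,N_{j'}$ with $j\ne j'$ share
at least $11$ facilities with probability at most $(k^2/M)^{11}=k^{-11}$. By the
Chernoff bound, a facility lies in more than $2k^3$ sets with probability at most
$e^{-k^3/3}$. We can thus fix an outcome in which
\begin{itemize}
\item $\OPT\ge(\alpha_*^2-O(1/k))n$;
\item $|N_j\cap N_{j'}|\le10$ whenever $j\ne j'$;
\item each $N_j$ meets at most $2k^4=2n/k$ of the sets $N_{j'}$.
\end{itemize}
It suffices to construct a lifted solution with budget $(1+t+25/k)n$.

\emph{The moments.}
Put $p=1/k$, $\delta=10p$, and $\rho=1-\delta$. Substitute $\by_0=1$,
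$\bx_{ij}=0$ for $i\notin N_j\cup\{0\}$, and
$\bx_{0j}=\bu_j:=1-\sum_{i\in N_j}\bx_{ij}$. The assignment equations then hold
identically. On the remaining variables, define
$\tE[\by_i]=\tE[\by_i^2]=p$, $\tE[\by_i\by_h]=p^2$ for $i\ne h$,
$\tE[\bx_{ij}]=\rho p$, and
\[
 \tE[\bx_{ij}\by_h]=\begin{cases}\rho p,&h=i,\\0,&h\in N_j\setminus\{i\},\\
 \rho p^2,&h\notin N_j,\end{cases}\qquad
 \tE[\bx_{ij}\bx_{hj'}]=\begin{cases}\rho^2p^2,&N_j\cap N_{j'}=\varnothing,\\
 \min\{\tE[\bx_{ij}\by_h],\tE[\by_i\bx_{hj'}]\},&\text{otherwise.}\end{cases}
\]
Write $\bs_{ij}=\by_i-\bx_{ij}$ for $i\in N_j$. Each form in $\mathcal G$ is now a
sum of the \emph{generators} $\by_i$, $1-\by_i$, $\bx_{ij}$, $\bs_{ij}$, $\bu_j$.
So it is enough to check the inequalities of Definition~\ref{def:lift} for these.

\emph{Products with opening variables.}
We have $\tE[\bs_{ij}]=\delta p$, and $\tE[\bs_{ij}\by_h]$ equals $\delta p$,
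$p^2$, and $\delta p^2$ in the three cases above. Also $\tE[\bu_j]=\delta$ and
$\tE[\bu_j\by_h]=\delta p$ for every $h\ge1$. Thus
$0\le\tE[g\,\by_h]\le\tE[g]$ for each generator $g$, which covers the products
with $\by_h$ and with $1-\by_h$.

\emph{Products of assignments and slacks.}
Let $b_1=\tE[\bx_{ij}\by_h]$, $b_2=\tE[\by_i\bx_{hj'}]$,
$b=\tE[\bx_{ij}\bx_{hj'}]$, and $b_0=\tE[\by_i\by_h]$. The four products of
$\bx_{ij}$ or $\bs_{ij}$ with $\bx_{hj'}$ or $\bs_{hj'}$ have values
\[
 b,\qquad b_1-b,\qquad b_2-b,\qquad b_0-b_1-b_2+b.
\]
For disjoint $N_j,N_{j'}$ these are $\rho^2p^2$, $\rho\delta p^2$,
$\rho\delta p^2$, and $\delta^2p^2$. Otherwise they are nonnegative because
$b=\min\{b_1,b_2\}$ and $b_0\ge\max\{b_1,b_2\}$.

\emph{Products with $\bu_j$.}
Let $h\in N_{j'}$ and $\ell=|N_j\cap N_{j'}|$. Summing over $i\in N_j$ gives
\[
 \tE[\bu_j\bx_{hj'}]=\begin{cases}\delta\rho p,&\ell=0,\\0,&h\in N_j,\\
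 \ell\rho p^2,&\ell>0\text{ and }h\notin N_j.\end{cases}
\]
In the last case $j\ne j'$, so $\ell\le10$. All three values therefore lie in
$[0,\delta p]$. Hence $\tE[\bu_j\bs_{hj'}]\ge0$ and
$\tE[\bu_j\bu_{j'}]\ge\delta-k\delta p=0$. For $j=j'$ we get
$\tE[\bu_j^2]=\delta=\tE[\bu_j]$. The other identities $\tE[v^2]=\tE[v]$ are
immediate from the definition.

\emph{The budget.}
The objective is $f\sum_{h\ge1}\by_h+n+2\sum_{j'}\bu_{j'}$. By the formulas
above, each generator $g$ satisfies $\tE[g\,\by_h]=p\,\tE[g]$ for all but at most
$k$ facilities $h\ge1$, and $\tE[g\,\bu_{j'}]=\delta\,\tE[g]$ for all but at most
$2n/k$ clients $j'$. Each exceptional term is at most $\tE[g]$. Therefore
\[
 \tE[g\cost(\bx,\by)]
 \le\bigl(f(pM+k)+n+2\delta n+4n/k\bigr)\tE[g]
 \le(1+t+25/k)\,n\,\tE[g].
\]
We conclude that $\OPT/\LP_1\ge\alpha_*-O(1/k)=\alpha_*-O(m^{-1/3})$.
\end{proof}

\end{document}
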